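\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[Carath\'eodory incompleteness in dimension two]{Carath\'eodory incompleteness and failure of peaking\\ on smooth pseudoconvex domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bounded pseudoconvex domain in $\C^2$ with $C^\infty$ boundary which is not complete for the Carath\'eodory distance. It is strongly pseudoconvex except at one boundary point, and that point has a plurisubharmonic peak function but no local holomorphic one. Both phenomena were known from dimension three on. More generally, for every compact set $K\subset\C$ with connected complement we find a smooth balanced pseudoconvex domain whose weakly pseudoconvex points are those of slope in $K$, and every radius ending at such a point has finite Carath\'eodory length. Special choices of $K$ give a domain on which all bounded holomorphic functions extend continuously to an open piece of the boundary, and a B-regular domain without inner functions.
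\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $D\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary. Is $D$ complete for its Carath\'eodory distance $c_D$? The completeness of invariant distances on such domains is an old question; see \cite[Problems~7.3.1 and 7.5.1]{SCV} and \cite{JP}.

The answer is yes when every boundary point has a holomorphic peak function. This covers $n=1$, strongly pseudoconvex domains, and domains of finite type in $\C^2$ \cite{BF,FS89}. Pflug proved completeness for pseudoconvex complete Reinhardt domains \cite{Pflug}. Without smoothness the answer is no, by an example of Sibony \cite{Sib75}. Very recently Edigarian found a smooth counterexample in $\C^3$ \cite{EdComplete}. He shows that even the Kobayashi distance is incomplete, using nodal curves in the two complex tangential variables. To our knowledge all previous counterexamples in $\C^2$, including the balanced domain of \cite{EdBalanced}, have nonsmooth boundary. We settle this last dimension.

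\begin{theorem}\label{thm:main}
There are a bounded pseudoconvex domain $D\subset\C^2$ with $C^\infty$ boundary and a point $p\in\partial D$ such that:
\begin{enumerate}
\item $\partial D$ is strongly pseudoconvex at every point other than $p$;
\item the segment $\{sp:0\le s<1\}$ lies in $D$ and has finite Carath\'eodory length, so $(D,c_D)$ is not complete;
\item there is a continuous plurisubharmonic function on $\C^2$, smooth near $\partial D$, which vanishes at $p$ and is negative on $\overline D\setminus\{p\}$;
\item if $U$ is a neighborhood of $p$, then no holomorphic function $f:D\cap U\to\D$ satisfies $|f(sp)|\to1$ as $s\to1$.
\end{enumerate}
\end{theorem}

Parts (3) and (4) concern a second question: does a plurisubharmonic peak function at a smooth pseudoconvex boundary point guarantee a holomorphic one? Yu showed that it does not in $\C^3$ \cite{Yu}; see also the survey \cite{Noell}. Theorem~\ref{thm:main} gives the same answer in $\C^2$.

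The set of bad points need not be small. Recall that $\Omega$ is \emph{balanced} if $\lambda\Omega\subset\Omega$ for $|\lambda|\le1$. We denote the Carath\'eodory--Reiffen metric by $\gamma_\Omega$.

\begin{theorem}\label{thm:general}
Let $K\subset\C$ be a nonempty compact set with connected complement. There is a bounded balanced pseudoconvex domain $\Omega\subset\C^2$ with $C^\infty$ boundary whose set of weakly pseudoconvex boundary points is
\[
 \Sigma=\{x\in\partial\Omega:\ x_2\ne0,\ x_1/x_2\in K\},
\]
and there are constants $C,\alpha>0$ such that
\begin{equation}\label{eq:main}
 \gamma_\Omega(sx;x)\le\frac{C}{1-s}\exp\left(-\alpha\sqrt{\log\frac1{1-s}}\right),
 \qquad x\in\Sigma,\quad 0\le s<1.
\end{equation}
In particular the radii ending on $\Sigma$ have uniformly bounded Carath\'eodory length, and $(\Omega,c_\Omega)$ is not complete.
\end{theorem}

Thus Pflug's theorem does not survive the passage from the symmetry of a torus to that of a circle, even for smooth domains in $\C^2$. Two choices of $K$ deserve separate statements. In the first, $\kappa_\Omega$ is the Kobayashi--Royden metric.

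\begin{corollary}\label{cor:open}
There are a bounded pseudoconvex domain $\Omega\subset\C^2$ with $C^\infty$ boundary and a nonempty open set $\Gamma\subset\partial\Omega$ such that every bounded holomorphic function on $\Omega$ extends continuously to $\Omega\cup\Gamma$. Moreover $\gamma_\Omega(sx;x)/\kappa_\Omega(sx;x)\to0$ as $s\to1$, for every $x\in\Gamma$.
\end{corollary}

A holomorphic extension is impossible here, since a smooth bounded pseudoconvex domain is the domain of existence of a function smooth up to the boundary \cite{Catlin,HS}.

An \emph{inner function} is a nonconstant bounded holomorphic function whose nontangential limits have modulus one almost everywhere. Such functions exist on the ball and on strongly pseudoconvex domains \cite{Aleksandrov,Low}. The next result shows that they can be missing when the boundary is B-regular in the sense of Sibony \cite{Sib87}, and so has no analytic structure at all.

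\begin{corollary}\label{cor:inner}
There is a bounded pseudoconvex domain in $\C^2$ with $C^\infty$ B-regular boundary which carries no inner function.
\end{corollary}

We now describe the method. It shares a Liouville-type step with Edigarian's proof that $\gamma$ and $\kappa$ are not comparable on a real-analytic domain in $\C^3$ \cite{EdCubic}. He chooses an inward margin that lies between two orders of the defining function. Within this margin, larger and larger pieces of an affine cubic fit into the domain. Liouville's theorem on the cubic then makes bounded holomorphic functions almost constant along these pieces.

In $\C^2$ there is only one complex tangential direction, and our counterpart of the large curve is \emph{multivalued}. The model is $Q(\zeta)=(\zeta/a)^N$. Suppose that $f$ is holomorphic and $|f|\le1$ on $\{|\zeta|<b\}$, where $b>a$. The mean of $f$ over the fiber $Q^{-1}(\xi)$ is a bounded holomorphic function of $\xi$ on a disc of radius $(b/a)^N$. This disc is huge when $N$ is large, however close $b$ is to $a$. Hence $f(0)$ is almost equal to the mean of $f$ over $Q^{-1}(1)$.

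We put a smoothed logarithmic pole of the defining function at each point of $Q^{-1}(1)$, so that the domain bulges outward there. At the $j$-th stage the orders to be compared are
\[
 2^{-j}j^{3/4},\qquad 2^{-j}j^{5/8},\qquad 2^{-j}.
\]
The first is the height of the bulges, the second is the margin needed for the multivalued disc, and the third is the error at its center. It follows that, on a complex line through a bad point, a bounded holomorphic function is well approximated by functions which are holomorphic \emph{across} the boundary. Summing the approximations, as in Bernstein's inverse approximation theorem, gives \eqref{eq:main}.

The use of poles to force an extension of bounded functions goes back to Sibony \cite{Sib75}. Smooth counterexamples in $\C^2$ of a related kind, for the corona problem and for $\bar\partial$-estimates, are due to Forn\ae ss--Sibony \cite{FS93} and Berndtsson \cite{Berndtsson}. To disprove an estimate it is enough to act on a sparse sequence of scales. Incompleteness requires a summable gain at every scale, and the high degree $N$ lets us achieve this without losing smoothness. Our argument does not pass through the Kobayashi distance, and we make no assertion about its completeness.

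Section~\ref{sec:prelim} collects classical facts. The domain of Theorem~\ref{thm:general} is built in Section~\ref{sec:domain}, and the multivalued discs are placed in it in Section~\ref{sec:orders}. Section~\ref{sec:length} proves Theorem~\ref{thm:general}, Section~\ref{sec:point} proves Theorem~\ref{thm:main}, and Section~\ref{sec:large} proves the corollaries.

\section{Preliminaries}\label{sec:prelim}

Let $\D_A=\{\tau\in\C:|\tau|<A\}$ and $\D=\D_1$. For a bounded domain $D$ one has
\[
 \gamma_D(z;X)=\sup_{f\in\OO(D,\D)}|df_zX|,
 \qquad
 c_D(z,w)=\sup_{f\in\OO(D,\D)}k_\D(f(z),f(w)),
\]
where $k_\D$ is the Poincar\'e distance. The Carath\'eodory length of a curve is the integral of $\gamma_D$ along it. It is at least the $c_D$-distance between the endpoints. Since the coordinates are bounded on $D$, the distance $c_D$ dominates a multiple of the Euclidean distance. Therefore a curve of finite length which tends to $\partial D$ produces a $c_D$-Cauchy sequence without a limit.

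\begin{lemma}[Propagation of smallness]\label{lem:two}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $g$ be holomorphic on $\D_A$ with $|g|\le R$. Suppose that $|g|\le\eta R$ on $\{|\tau-A/2|\le A/4\}$, where $0<\eta\le1$. Then
\[
 |g'(\tau)|\le 4R\eta^\theta/A,\qquad |\tau|\le A/2.
\]
\end{lemma}

\begin{proof}
We may take $A=1$. The harmonic measure of the small disc relative to $\D$, extended by $1$ on that disc, has a minimum $\theta\in(0,1)$ on $\{|\tau|\le3/4\}$. The two-constants theorem gives $|g|\le R\eta^\theta$ there. Now apply Cauchy's estimate on discs of radius $1/4$.
\end{proof}

Let $\LL$ be the class of smooth subharmonic functions $u$ on $\C$ such that, for some $M>0$,
\[
 u^*(\xi)=u(1/\xi)+M\log|\xi|
\]
extends smoothly to $\xi=0$. We call $M$ the mass of $u$, and write $\Delta u(\infty)$ for $\Delta u^*(0)$. To $u\in\LL$ we attach
\begin{equation}\label{eq:h}
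 h(z)=|z_2|\,e^{u(z_1/z_2)/M}=|z_1|\,e^{u^*(z_2/z_1)/M},
 \qquad \Omega_u=\{h<1\},
\end{equation}
with $h(0)=0$. The function $h$ is smooth and positive on $\C^2\setminus\{0\}$, satisfies $h(\lambda z)=|\lambda|h(z)$, and has a plurisubharmonic logarithm. Hence $\Omega_u$ is a bounded balanced pseudoconvex domain with smooth boundary. The local biholomorphism
\begin{equation}\label{eq:Pi}
 \Pi(\zeta,t)=e^{-t/M}(\zeta,1)
 \quad\text{satisfies}\quad
 M\log h(\Pi(\zeta,t))=u(\zeta)-\Ree t.
\end{equation}
From this formula and its analogue for $u^*$, a boundary point $x$ is strongly pseudoconvex if and only if $\Delta u(x_1/x_2)>0$.

From now on $K$ is as in Theorem~\ref{thm:general}.

\begin{lemma}[Nested lemniscates]\label{lem:lemniscates}
There are nonconstant polynomials $P_1,P_2,\dots$ such that, with $W_l=\{|P_l|\le e^3\}$:
\begin{enumerate}
\item $|P_l|<1$ on $W_{l+1}$, and $\bigcap_lW_l=K$;
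\item $P_l'$ has no zero in $\{1\le|P_l|\le e^3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\supset K$ be bounded and open. By Hilbert's lemniscate theorem \cite[Theorem~5.5.8]{Ransford} there is a nonconstant polynomial $P$ with $\max_K|P|<\min_{\C\setminus U}|P|$. Choose $b$ strictly between these numbers and different from the moduli of the critical values of $P$. For large $n$, the polynomial $(P/b)^n$ has modulus less than $1$ on $K$ and greater than $e^3$ outside $U$. Moreover it has no critical value with modulus in $[1,e^3]$. Obtain $P_1$ from any such $U$, and $P_{l+1}$ from $U=\{|P_l|<1\}\cap\{\dist(\cdot,K)<1/l\}$.
\end{proof}

\section{The domain is smooth and has the prescribed weak points}\label{sec:domain}

\subsection{One polynomial for each scale}

Put $d_l=\deg P_l$. Choose $B_l\ge1$ so large that
\begin{align}
 \log|P_l(\zeta)|&\le B_l\log(2+|\zeta|)&&\text{for }\zeta\in\C,\label{eq:B1}\\
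 |P_l'(\zeta)|&\le B_l&&\text{for }\dist(\zeta,W_1)\le1,\label{eq:B2}\\
 \frac{d_l\,|P_l(\zeta)|}{|P_l'(\zeta)|\,|\zeta-\zeta_0|}&\le B_l
 &&\text{for }1\le|P_l(\zeta)|\le e^3,\ \zeta_0\in K.\label{eq:B3}
\end{align}
Then choose integers $3\le j_1<j_2<\cdots$ with $B_l\le j_l^{1/8}$.

For $j\ge j_1$ define $l=l(j)$ by $j_l\le j<j_{l+1}$, and let $k=k(j)=j-j_l+1$. Set
\begin{equation}\label{eq:Q}
 T_j=\lceil\sqrt j\,\rceil,\qquad N_j=2k^2T_j,\qquad
 Q_j=\bigl(e^{-1/k}P_l\bigr)^{N_j},
\end{equation}
and
\begin{equation}\label{eq:V}
 V_j=\{|Q_j|\le e^{T_j}\}=\Bigl\{\log|P_l|\le\frac1k+\frac1{2k^2}\Bigr\},
 \qquad Z_j=\{Q_j=1\}.
\end{equation}
Observe that $T_j\ge2$, that $B_l\le j^{1/8}$, and that $N_jB_l\le4j^3$. Also $K\subset V_j\subset W_l$. All indices $i,j$ below are at least $j_1$, and constants denoted by $C$ do not depend on them.

\begin{lemma}[Earlier and later polynomials]\label{lem:Q}
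On $V_j$ we have
\begin{align}
 |Q_i|&\le e^{-1}&&\text{for }i<j,\label{eq:earlier}\\
 \log|Q_{j+r}|&\le C(r+1)^4j^{5/8}&&\text{for }r\ge0.\label{eq:later}
\end{align}
In particular the sets $V_j$ decrease to $K$, and $|Q_i|\le e^{-1}$ on $K$ for every $i$.
\end{lemma}

\begin{proof}
Let $i<j$ and $m=k(i)$. If $l(i)<l(j)$, then $|P_{l(i)}|<1$ on $V_j$, so $\log|Q_i|\le-N_i/m\le-1$. If $l(i)=l(j)=l$, then $k(j)\ge m+1$, and on $V_j$
\[
 \log|P_l|-\frac1m\le\frac1{2(m+1)^2}-\frac1{m(m+1)}\le-\frac1{4m^2}.
\]
Hence $\log|Q_i|\le-T_i/2\le-1$. This proves \eqref{eq:earlier}.

Now let $i=j+r$ and $k=k(j)$. If $l(i)=l(j)$, then on $V_j$
\[
 \log|Q_i|\le2(k+r)^2T_i\Bigl(\frac1k+\frac1{2k^2}-\frac1{k+r}\Bigr)
 \le2(k+r)^2T_i\,\frac{r+1}{k^2}\le2(r+1)^3T_i.
\]
If $l(i)>l(j)$, then $k(i)\le r$. Since $V_j$ lies in the bounded set $W_1$, inequality \eqref{eq:B1} gives $\log|Q_i|\le Cr^2T_i\,i^{1/8}$. In both cases \eqref{eq:later} follows from $T_i\,i^{1/8}\le2i^{5/8}\le2(r+1)j^{5/8}$.
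\end{proof}

\subsection{The smoothed poles}

Fix a smooth radial subharmonic function $\lambda$ on $\C$ with $\lambda(\xi)=\log|\xi|$ for $|\xi|\ge1$. Put
\[
 L_j=j^{3/4},\qquad \lambda_j(\xi)=\lambda(e^{L_j}\xi)-L_j.
\]
A radial subharmonic function is nondecreasing in $|\xi|$. Consequently
\begin{equation}\label{eq:lambda}
 \lambda(0)-L_j\le\lambda_j(\xi)\le\log^+|\xi|,\qquad
 \lambda_j(0)\le-L_j,\qquad
 \lambda_j(\xi)=\log|\xi|\ \text{ for }|\xi|\ge\tfrac12.
\end{equation}
Define
\begin{equation}\label{eq:v}
 v_j=2^{-j}\lambda_j(1-Q_j),\qquad v=\sum_{j\ge j_1}v_j.
\end{equation}

\begin{proposition}\label{prop:smooth}
The function $v$ belongs to $\LL$, and $\Delta v=0$ on $K$.
\end{proposition}

\begin{proof}
By \eqref{eq:B1} and \eqref{eq:lambda}, $|v_j(\zeta)|\le C2^{-j}j^3\log(2+|\zeta|)$. So the series converges locally uniformly, and $|v(\zeta)|\le C\log(2+|\zeta|)$.

The Laplacian
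\[
 \Delta v_j=2^{-j}\,(\Delta\lambda_j)(1-Q_j)\,|Q_j'|^2\ge0
\]
is supported in $\{1/2\le|Q_j|\le3/2\}$, a subset of $W_1\setminus K$. Take a point of this set and the disc of radius $1/(N_jB_l)$ around it, where $l=l(j)$. By \eqref{eq:B2}, $P_l$ differs on this disc from its value at the center by at most $1/N_j$. Hence
\[
 |Q_j|\le\bigl((3/2)^{1/N_j}+1/N_j\bigr)^{N_j}\le 3e/2
\]
on the disc. Cauchy's estimates give $|Q_j^{(m)}|\le C_mj^{3m}$ on the support of $\Delta v_j$. The derivatives of order $m$ of $\Delta\lambda_j$ are bounded by $C_me^{(m+2)L_j}$. Therefore
\[
 \|\Delta v_j\|_{C^m(\C)}\le C_m2^{-j}\bigl(j^3e^{L_j}\bigr)^{m+2}.
\]
Since $L_j=o(j)$, these norms are summable for every $m$. Thus the distribution $\Delta v$ is a smooth nonnegative function with compact support. It vanishes on $K$ and is not identically zero.

The difference between $v$ and the logarithmic potential of $\Delta v/2\pi$ is harmonic on $\C$ and has logarithmic growth, so it is constant. Hence $v$ is smooth, and for some $M_0>0$ the function $v-M_0\log|\zeta|$ is bounded and harmonic near infinity. This shows that $v\in\LL$.
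\end{proof}

\subsection{Strong pseudoconvexity away from \texorpdfstring{$K$}{K}}

\begin{lemma}\label{lem:psi}
There is $\psi\in\LL$ such that $\psi=\Delta\psi=0$ on $K$, $\Delta\psi>0$ on $(\C\cup\{\infty\})\setminus K$, and $0\le\psi\le2^{-j}$ on $V_j$ for every $j$.
\end{lemma}

\begin{proof}
Put
\[
 w_l=\log\bigl(|P_l|^2+\sigma_l(1+|\zeta|^2)^{d_l}\bigr),
\]
with $\sigma_l>0$ so small that $w_l\le5$ on $\{|P_l|\le e^2\}$. Then $w_l\in\LL$ has mass $2d_l$. Its Laplacian is positive everywhere, including $\infty$, and $w_l>6$ outside $W_l$. Let $\chi$ be a smooth convex function which vanishes on $(-\infty,5]$ and has derivative $1$ on $[6,\infty)$. Then $\psi_l=\chi(w_l)\ge0$ belongs to $\LL$. It vanishes near $K$ and on $V_j$ for $j\ge j_l$. Its Laplacian is positive outside $W_l$ and at $\infty$.

Take $\psi=\sum_l\varepsilon_l\psi_l$, where the numbers $\varepsilon_l>0$ are so small that $\sum\varepsilon_ld_l<\infty$, that $\sum\varepsilon_l\psi_l$ and $\sum\varepsilon_l\psi_l^*$ converge in $C^\infty(\C)$, and that $\varepsilon_l\psi_l\le2^{-l-j_l}$ on $W_1$. On $V_j$ only the terms with $j_l>j$ can be nonzero, so $\psi\le2^{-j}$ there. The other assertions follow from $\bigcap W_l=K$.
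\end{proof}

We can now define the domain. Let
\begin{equation}\label{eq:domain}
 u=v+\psi,\qquad \Omega=\Omega_u,
\end{equation}
and let $M$, $h$, $\Pi$ be attached to $u$ as in Section~\ref{sec:prelim}. Since $\Delta u$ vanishes exactly on $K$, the weakly pseudoconvex points of $\partial\Omega$ form the set $\Sigma$ of Theorem~\ref{thm:general}. It remains to prove \eqref{eq:main}.

\section{The three orders and the multivalued discs}\label{sec:orders}

The poles of the earlier stages are much stronger than those of stage $j$. However, their potentials are harmonic on $V_j$, so a change of coordinates removes them. By \eqref{eq:earlier}, the function
\[
 H_j=\sum_{i<j}2^{-i}\log(1-Q_i),
\]
with the principal branch of the logarithm, is holomorphic near $V_j$. By \eqref{eq:lambda},
\begin{equation}\label{eq:rest}
 u-\Ree H_j=\psi+\sum_{i\ge j}v_i\qquad\text{on }V_j.
\end{equation}

\begin{lemma}[The three orders]\label{lem:orders}
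There is $C_1>0$ such that for every $j$
\begin{align}
 |u-\Ree H_j|&\le2\cdot2^{-j}&&\text{on }K,\label{eq:onK}\\
 u-\Ree H_j&\le C_12^{-j}j^{5/8}&&\text{on }V_j,\label{eq:onV}\\
 u-\Ree H_j&\le C_12^{-j}j^{5/8}-2^{-j}j^{3/4}&&\text{on }Z_j.\label{eq:onZ}
\end{align}
\end{lemma}

\begin{proof}
On $K$ we have $\psi=0$ and $|v_i|=2^{-i}\bigl|\log|1-Q_i|\bigr|\le2^{-i}$. This gives \eqref{eq:onK}. On $V_j$ we have $\psi\le2^{-j}$, and by \eqref{eq:lambda} and \eqref{eq:later},
\[
 v_{j+r}\le2^{-j-r}\log(1+|Q_{j+r}|)\le C2^{-j-r}(r+1)^4j^{5/8}.
\]
Summation over $r\ge0$ in \eqref{eq:rest} gives \eqref{eq:onV}. On $Z_j$ we use instead $v_j\le-2^{-j}L_j$ for the term $r=0$, and obtain \eqref{eq:onZ}.
\end{proof}

Set
\[
 \delta_j=(C_1+3)\,2^{-j}j^{5/8},\qquad A_j=2^{-j-1}j^{3/4},\qquad
 S_j=\{\tau:|\tau|\le A_j,\ \Ree\tau\ge\delta_j\}.
\]
Fix $J_0\ge j_1$ so that for $j\ge J_0$
\begin{equation}\label{eq:A}
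 \delta_j\le A_j/8,\qquad A_j/2<A_{j+1}<A_j.
\end{equation}

Let $x\in\Sigma$. Write $x=\Pi(\zeta_0,t_0)$, where $\zeta_0\in K$ and $\Ree t_0=u(\zeta_0)$. For $\zeta$ near $V_j$ and $\tau\in\C$ define the holomorphic map
\begin{equation}\label{eq:Phi}
 \Phi_j(\zeta,\tau)=\Pi\bigl(\zeta,\ t_0+\tau+H_j(\zeta)-H_j(\zeta_0)\bigr).
\end{equation}
For every $j$ it satisfies
\begin{equation}\label{eq:axis}
 \Phi_j(\zeta_0,\tau)=e^{-\tau/M}x.
\end{equation}

\begin{proposition}[The discs fit]\label{prop:fit}
For $j\ge J_0$ the compact set
\[
 E_j=\Phi_j(V_j\times S_j)\ \cup\ \Phi_j\bigl(Z_j\times\overline{\D}_{A_j}\bigr)
\]
is contained in $\Omega$.
\end{proposition}

\begin{proof}
By \eqref{eq:Pi} and \eqref{eq:onK},
\[
 M\log h(\Phi_j(\zeta,\tau))\le u(\zeta)-\Ree H_j(\zeta)+2\cdot2^{-j}-\Ree\tau.
\]
On $V_j\times S_j$ the right side is less than $\delta_j-\Ree\tau\le0$, by \eqref{eq:onV}. On $Z_j\times\overline\D_{A_j}$ it is less than $\delta_j-2A_j+A_j<0$, by \eqref{eq:onZ} and \eqref{eq:A}.
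\end{proof}

For $\tau\in S_j$, the correspondence $\xi\mapsto\Phi_j(Q_j^{-1}(\xi),\tau)$ is the multivalued disc of the introduction. It is defined for $|\xi|\le e^{T_j}$, and these discs exhaust $\C$. Over $\xi=1$ the parameter $\tau$ may run through a full neighborhood of $0$, whereas over $\zeta_0$ it has to stay in the right half-plane.

\section{Radii of finite Carath\'eodory length}\label{sec:length}

We first give the quantitative form of Liouville's theorem on the multivalued discs.

\begin{lemma}[Asymptotic constancy along the fibers]\label{lem:fibers}
Let $\zeta_0\in K$ and $j\ge j_1$. There are numbers $\mu_a$, $a\in Z_j$, such that $\sum_a|\mu_a|\le2j$ and
\begin{equation}\label{eq:fibers}
 \Bigl|f(\zeta_0)-\sum_{a\in Z_j}\mu_af(a)\Bigr|\le2je^{-\sqrt j}
\end{equation}
for every function $f$ holomorphic near $V_j$ with $|f|\le1$ on $V_j$.
\end{lemma}

\begin{proof}
Let $l=l(j)$. Both $Z_j$ and $\partial V_j$ lie in $\{1\le|P_l|\le e^3\}$, where $P_l'\ne0$. Hence $Z_j$ consists of $N_jd_l$ simple roots of $Q_j-1$, and $P_l$ maps $\partial V_j$ onto a circle as a covering with $d_l$ sheets. For $|\xi|<e^{T_j}$ put
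\[
 I(\xi)=f(\zeta_0)-\frac1{2\pi i}\int_{\partial V_j}
 \frac{Q_j(\zeta_0)-\xi}{Q_j(\zeta)-\xi}\,\frac{f(\zeta)\,d\zeta}{\zeta-\zeta_0}.
\]
This is Hermite's formula for the value at $\zeta_0$ of the polynomial interpolating $f$ on the fiber $Q_j^{-1}(\xi)$. We need it only for $\xi=1$, where the residue theorem gives
\[
 I(1)=\sum_{a\in Z_j}\mu_af(a),\qquad
 \mu_a=\frac{1-Q_j(\zeta_0)}{Q_j'(a)\,(a-\zeta_0)}.
\]
We have $|1-Q_j(\zeta_0)|\le3/2$ and $|Q_j'(a)|=N_j|P_l'(a)/P_l(a)|$. So \eqref{eq:B3} yields $|\mu_a|\le2B_l/(N_jd_l)$, and $\sum_a|\mu_a|\le2B_l\le2j$.

On $\partial V_j$ we have $|d\zeta|=|P_l/P_l'|\,|d\arg P_l|$. Using \eqref{eq:B3} again, we get
\[
 \frac1{2\pi}\int_{\partial V_j}\frac{|d\zeta|}{|\zeta-\zeta_0|}\le B_l\le j.
\]
Finally $|Q_j-1|\ge e^{T_j}-1\ge\frac34e^{\sqrt j}$ on $\partial V_j$. Hence $|f(\zeta_0)-I(1)|\le2je^{-\sqrt j}$.
\end{proof}

With $\theta$ from Lemma~\ref{lem:two}, put $\alpha=\theta/3$ and
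\[
 \omega(\tau)=\exp\bigl(-\alpha\sqrt{\log(1/\tau)}\,\bigr),\qquad 0<\tau\le1.
\]
Then
\begin{equation}\label{eq:Dini}
 \int_0^1\frac{\omega(\tau)}{\tau}\,d\tau=\int_0^\infty e^{-\alpha\sqrt y}\,dy<\infty.
\end{equation}
The next proposition uses the function only near the sets $E_j$. This will matter in Section~\ref{sec:point}.

\begin{proposition}[The derivative along a radius]\label{prop:key}
For each $J\ge J_0$ there is $C_J>0$ with the following property. Let $x\in\Sigma$, and let $F$ be holomorphic with $|F|\le1$ on an open set containing $\bigcup_{j\ge J}E_j$. Then $g(\tau)=F(e^{-\tau/M}x)$ satisfies
\begin{equation}\label{eq:key}
 |g'(\tau)|\le C_J\,\frac{\omega(\tau)}{\tau},\qquad 0<\tau\le A_J/2.
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge J$ take the numbers $\mu_a$ from Lemma~\ref{lem:fibers} and set
\[
 g_j(\tau)=\sum_{a\in Z_j}\mu_aF(\Phi_j(a,\tau)).
\]
This function is holomorphic near $\overline\D_{A_j}$. By \eqref{eq:axis}, $g$ is holomorphic near $S_j$. For $\tau\in S_j$ apply Lemma~\ref{lem:fibers} to $f=F(\Phi_j(\cdot,\tau))$. We obtain
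\begin{equation}\label{eq:approx}
 |g_j|\le2j\ \text{ on }\overline\D_{A_j},
 \qquad
 |g-g_j|\le2je^{-\sqrt j}\ \text{ on }S_j.
\end{equation}

We compare consecutive approximations. By \eqref{eq:A}, the disc $\{|\tau-A_{j+1}/2|\le A_{j+1}/4\}$ lies in $S_j\cap S_{j+1}$. Hence $|g_{j+1}-g_j|\le4(j+1)e^{-\sqrt j}$ on it. On all of $\D_{A_{j+1}}$ we have $|g_{j+1}-g_j|\le4(j+1)$. Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:step}
 |g_{j+1}'(\tau)-g_j'(\tau)|\le C\beta_j
 \quad\text{for }|\tau|\le A_{j+1}/2,
 \qquad \beta_j:=\frac{je^{-\theta\sqrt j}}{A_j}.
\end{equation}
Since $\beta_{j+1}/\beta_j\to2$, we have $\beta_j\to\infty$ and $\sum_{i\le j}\beta_i\le C\beta_j$.

Now let $0<\tau\le A_J/2$, and choose $j\ge J$ with $A_{j+1}/2<\tau\le A_j/2$. By \eqref{eq:A}, the disc of radius $A_j/8$ around $\tau$ lies in $S_j$. So \eqref{eq:approx} and Cauchy's estimate give
\[
 |g'(\tau)-g_j'(\tau)|\le C\beta_j,\qquad |g_J'(\tau)|\le4J/A_J.
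\]
Estimate \eqref{eq:step} applies at $\tau$ for each index $i$ with $J\le i<j$. Therefore
\[
 |g'(\tau)|\le C\beta_j+\frac{4J}{A_J}+C\sum_{J\le i<j}\beta_i\le C_J\beta_j.
\]
It remains to express $\beta_j$ in terms of $\tau$. We have $1/A_j\le1/\tau$. Also $\tau\ge2^{-j-3}$, so $\log(1/\tau)\le2j$. Hence
\[
 \beta_j\le\frac C\tau\,e^{-\theta\sqrt j/2}\le C\,\frac{\omega(\tau)}\tau.
\]
None of the constants depends on $x$ or $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The boundary geometry of $\Omega$ was established in Section~\ref{sec:domain}. By Proposition~\ref{prop:fit}, we may apply Proposition~\ref{prop:key} with $J=J_0$ to every $F\in\OO(\Omega,\D)$. With $s=e^{-\tau/M}$ we have
\[
 g'(\tau)=-\frac sM\,dF_{sx}x,
\]
and $\tau/(1-s)\to M$ as $s\to1$. Taking the supremum over $F$ gives \eqref{eq:main} for $s$ close to $1$, uniformly in $x\in\Sigma$. The remaining points $sx$ lie in a compact subset of $\Omega$, on which the estimate is trivial. The bound for the lengths follows from \eqref{eq:Dini}.
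\end{proof}

\section{A single weakly pseudoconvex point}\label{sec:point}

Take $K=\{0\}$. Then $\Sigma$ is a circle. Fix $p\in\Sigma$, and let $E_j$ be the sets attached to $x=p$. We shall push the boundary inward everywhere except at $p$, without touching these sets.

\begin{lemma}[The sets $E_j$ approach $p$]\label{lem:approach}
Every neighborhood of $p$ contains $E_j$ for all large $j$.
\end{lemma}

\begin{proof}
The sets $V_j$ shrink to $\{0\}$, and $A_j\to0$. By \eqref{eq:Phi} it suffices to show that $\sup_{V_j}|H_j-H_j(0)|\to0$. This supremum is at most
\[
 \sum_{i<j}2^{-i}\sup_{V_j}\bigl|\log(1-Q_i)-\log(1-Q_i(0))\bigr|.
\]
Each supremum in the sum is at most $2$ by \eqref{eq:earlier}, and for fixed $i$ it tends to $0$ as $j\to\infty$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E=\bigcup_{j\ge J_0}E_j$. By Lemma~\ref{lem:approach} and Proposition~\ref{prop:fit}, the set $E\cap\{\|z-p\|^2\ge1/m\}$ is a compact subset of $\Omega$ for every $m\ge1$. Let $\chi_0$ be a smooth convex function on the real line which vanishes on $(-\infty,0]$ and has positive derivative on $(0,\infty)$. Put
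\[
 \varrho(z)=\sum_{m\ge1}\varepsilon_m\,\chi_0\bigl(\|z-p\|^2-1/m\bigr).
\]
We choose $\varepsilon_m>0$ so small that the series converges in $C^\infty(\C^2)$, that its $m$-th term is at most $2^{-m-1}(1-h)$ on $E$, and that
\begin{equation}\label{eq:small}
 \varrho(0)<1,\qquad \max_{\overline\Omega}\|\nabla\varrho\|<\min_{\|z\|=1}h(z).
\end{equation}
Then $\varrho(p)=0$, while $\varrho$ is positive and strictly plurisubharmonic on $\C^2\setminus\{p\}$. Define
\[
 D=\{h+\varrho<1\}.
\]
By construction $E\subset D\subset\Omega$ and $p\in\partial D$.

By \eqref{eq:small}, $h+\varrho$ has positive derivative along every radius of $\overline\Omega$. It is less than $1$ at the origin and at least $1$ on $\partial\Omega$. So $D$ is a star-shaped domain with smooth boundary, and it contains the segment $\{sp:0\le s<1\}$. The function $h+\varrho$ is plurisubharmonic, and strictly so outside $\{0,p\}$. Hence $D$ is pseudoconvex and (1) holds. On $\overline D$ we have $h-1\le-\varrho$, so $h-1$ is the function required in (3).

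Since $E\subset D$, Proposition~\ref{prop:key} applies to every $F\in\OO(D,\D)$. As in the proof of Theorem~\ref{thm:general}, we get $\gamma_D(sp;p)\le C\omega(1-s)/(1-s)$. By \eqref{eq:Dini} this proves (2).

Finally suppose that $f:D\cap U\to\D$ is holomorphic and $|f(sp)|\to1$. By Lemma~\ref{lem:approach} there is $J\ge J_0$ with $E_j\subset D\cap U$ for $j\ge J$. Choose $\tau\in(0,A_J/2)$ so small that
\[
 C_J\int_0^\tau\frac{\omega(y)}y\,dy\le\frac12.
\]
Apply Proposition~\ref{prop:key} to the powers $f^n$ and integrate. For $0<\tau'<\tau$ this gives
\[
 \bigl|f(e^{-\tau/M}p)^n-f(e^{-\tau'/M}p)^n\bigr|\le\frac12.
\]
Letting $\tau'\to0$, we find $|f(e^{-\tau/M}p)|^n\ge1/2$ for every $n$. This contradicts $|f|<1$ and proves (4).
\end{proof}

\section{Continuous boundary values and the absence of inner functions}\label{sec:large}

We return to Theorem~\ref{thm:general}. By \eqref{eq:main} and \eqref{eq:Dini}, for every bounded holomorphic function $F$ on $\Omega$ the limit
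\begin{equation}\label{eq:limit}
 F^*(x)=\lim_{s\to1}F(sx)
\end{equation}
exists uniformly for $x\in\Sigma$.

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Take $K=\overline\D$. Let $\mathcal C=\{|z_1|<|z_2|\}$ and $\Gamma=\partial\Omega\cap\mathcal C$, so that $\Gamma\subset\Sigma$. The map $(s,x)\mapsto sx$ is a homeomorphism from $(0,1]\times\Gamma$ onto a neighborhood of $\Gamma$ in $\overline\Omega$. Hence the uniform limit \eqref{eq:limit} gives the continuous extension.

For the Kobayashi metric we use Royden's localization argument \cite{Royden}, as in \cite{EdCubic}. The function $u$ is harmonic on $\D$, so $u/M=\Ree H$ there for some holomorphic $H$. Then $G(z)=z_2e^{H(z_1/z_2)}$ is holomorphic on $\mathcal C$, with $|G|=h$ and $G(sz)=sG(z)$. Fix $x\in\Gamma$. Since $\Omega$ is bounded, the Schwarz lemma provides $\rho>0$ such that $\varphi(\D_\rho)\subset\mathcal C$ whenever $\varphi:\D\to\Omega$ is holomorphic and $\varphi(0)=sx$ with $1/2\le s<1$. The Schwarz--Pick lemma for $G\circ\varphi:\D_\rho\to\D$ gives
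\[
 \kappa_\Omega(sx;x)\ge\frac{\rho}{1-s^2}.
\]
Together with \eqref{eq:main}, this shows that $\gamma_\Omega(sx;x)/\kappa_\Omega(sx;x)\to0$.
\end{proof}

For the last proof we recall three facts from \cite{Sib87}. A compact set $X\subset\C^n$ is B-regular if and only if there are smooth functions on neighborhoods of $X$, with values in $[0,1]$, whose Levi forms have arbitrarily large lower bounds. Compact sets of strongly pseudoconvex boundary points are B-regular. A compact set which is a countable union of B-regular compact sets is B-regular.

\begin{proof}[Proof of Corollary~\ref{cor:inner}]
Let $K\subset\C$ be the product of two Cantor sets of positive length. It is totally disconnected, has connected complement, and has positive area. The set $\Sigma$ is the preimage of $K$ under the submersion $x\mapsto[x_1:x_2]$ of $\partial\Omega$ onto the projective line. So $\Sigma$ has positive surface measure.

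To prove that $\partial\Omega$ is B-regular it is enough to consider $\Sigma$. Given $\varepsilon>0$, split $K$ into finitely many disjoint nonempty compact sets $K_m$ of diameter less than $\varepsilon$, and pick $\zeta_m\in K_m$. On a small neighborhood of the part of $\Sigma$ over $K_m$ use the function
\[
 \bigl|z_1/z_2-\zeta_m\bigr|^2+\bigl(\log|z_2|+u(\zeta_m)/M\bigr)^2.
\]
We may take these neighborhoods disjoint. Since $\log|z_2|=-u(z_1/z_2)/M$ on $\Sigma$, the resulting function has values in $[0,C\varepsilon^2]$ near $\Sigma$. Its Levi form is bounded below by a positive constant independent of $\varepsilon$. Dividing by $C\varepsilon^2$ shows that $\Sigma$ is B-regular.

Suppose that $F$ is an inner function. It is the Poisson integral of its boundary values and is not constant, so $|F|<1$ on $\Omega$. By Theorem~\ref{thm:general},
\[
 k_\D(F(0),F(sx))\le c_\Omega(0,sx)\le C,\qquad x\in\Sigma,\quad0\le s<1.
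\]
Hence $|F^*|<1$ everywhere on $\Sigma$. The radii are transversal to $\partial\Omega$, so $F^*$ equals the nontangential limit of $F$ at almost every point of $\Sigma$. Since $\Sigma$ has positive measure, this is a contradiction.
\end{proof}

\end{document}
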